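# Exact couplings of the generalized $CP^1$ model from the $t_1-t_2-J$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-wavelength action of holes and magnons in the spin-$\frac12$ $t_1-t_2-J$ model is obtained without a mean-field or large-spin approximation, by expanding around the supersymmetric point. The action is that of the undoped antiferromagnet in an $SU(2)$ gauge field built from the holes, with exchange constants that depend on the hole density. The current-current coupling equals the exact spin stiffness. The hole energy, three further hole-magnon couplings and the four-fermion coupling are found exactly to first order in $J-2t_1$ and $t_2$, in terms of constants of the Heisenberg model. The hole mass is the only new parameter. In the semiclassical limit all the couplings are obtained for arbitrary $t_1$ and $t_2$, and three of Karchev's coefficients are corrected. On the supersymmetric line of the model with second-neighbor exchange, a dilute pocket of holes at zero momentum is shown to have a Cooper instability.

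## I Introduction

The parent compounds of the high-$T_c$ oxides are spin-$\frac12$ antiferromagnets, and holes doped into them are commonly described by the $t-J$ model [1]. The field theory of the undoped system is the nonlinear $\sigma$ model [2]. Its constants are known accurately from Monte Carlo calculations [3], and the Néel order on which it rests has recently been proved [4].

Much less is known about the constants of the doped theory. Actions for holes in a slowly varying spin background were proposed in [5]. Karchev [6] obtained from the $t_1-t_2-J$ model a generalized $CP^1$ model with two oppositely charged spinless fermions, and rewrote it in terms of a spin-$\frac12$ hole and a unit vector. Falb and Muramatsu [7] carried out a related derivation starting from Dirac quantization. These calculations expand around classical spins, and for spin $\frac12$ they have no small parameter.

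A systematic effective theory has been constructed from symmetry alone, for holes at zero momentum [8] and at $(\pm\frac\pi2,\pm\frac\pi2)$ [9]. It leaves the hole couplings undetermined. In applications they are taken from approximate solutions of the lattice model [10].

At $J=2t$ the $t-J$ model has an $SU(2|1)$ supersymmetry [11]. Sorella used this point to find exact one-hole states and their spectral weights, and simulations confirm his results [12]. A semiclassical $\sigma$ model on $CP^{1|1}$ has been derived there, but its authors found that it cannot accommodate doping [13]. Goldstone fermions of a broken internal supersymmetry have also been studied in other lattice systems [14].

In the present work I treat the hole of Ref. [6] as a Goldstone fermion, and use $J-2t_1$ and $t_2$ as the small parameters. The strategy is that of the soft-pion theorems [15]. The spin fluctuations are kept to all orders. Every hole-magnon and hole-hole coupling in the action of [6] is then expressed, at its leading order, through the energy, susceptibility and stiffness of the Heisenberg model. To my knowledge these couplings have not been obtained exactly before.

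The lattice identities below need no assumption. To pass to a field theory I make the usual assumption of the effective-theory approach: the magnons and the hole doublet near zero momentum are described by a local action, whose couplings depend smoothly on the parameters.

Sec. II contains the lattice identities, and Sec. III the generalized $CP^1$ model. In Sec. IV the couplings are calculated in two independent ways and compared with those of [6]. Sec. V deals with gauge symmetry breaking and pairing.

## II Exact hole states

Consider a periodic square lattice with $N$ sites and unit spacing. In the space without double occupancy the Hamiltonian is

$$
H=-\sum_b t_bK_b-\sum_bJ_b\Pi_b,\qquad K_b=c^+_{i\sigma}c_{j\sigma}+h.c.,\qquad \Pi_b=\tfrac14n_in_j-\vec S_i\cdot\vec S_j. \tag{1}
$$

Here $b=(i,j)$ is a bond, and $\Pi_b$ projects on the two-electron singlet. For nearest neighbors $t_b=t_1$ and $J_b=J_1\equiv J$. For second neighbors $t_b=-t_2$ and $J_b=J_2$. The model of [6] has $J_2=0$. The sign of $t_1$ is reversed by $c_i\to(-1)^{|i|}c_i$, and I take $t_1>0$.

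Let us write $c_{i\sigma}=\bar\psi_i\varphi_{i\sigma}$, with Schwinger bosons and slave fermions obeying $\bar\varphi_i\varphi_i+\bar\psi_i\psi_i=1$. Let $P_b$ interchange the bosons and fermions of sites $i$ and $j$. It equals $1-2\Pi_b$ on two electrons, $-K_b$ on an electron and a hole, and $-1$ on two holes. Therefore

$$
A_b\equiv\tfrac12(1-P_b)=\Pi_b+R_b,\qquad R_b=\tfrac12\left(K_b+\bar\psi_i\psi_i+\bar\psi_j\psi_j\right), \tag{2}
$$

where $R_b$ is a projector which vanishes at half filling. The Hamiltonian becomes

$$
H=-\sum_bJ_bA_b+\sum_b\Delta_bR_b+4(t_1-t_2)N_h,\qquad \Delta_1=J-2t_1,\quad \Delta_2=J_2+2t_2, \tag{3}
$$

where $N_h$ is the number of holes. I absorb the last term in the chemical potential.

The charges $Q_\sigma=\sum_ic_{i\sigma}$ commute with every $P_b$, so only the second term breaks the supersymmetry. Since $0\le R_b\le\bar\psi_i\psi_i+\bar\psi_j\psi_j$, its norm is at most $4N_h(|\Delta_1|+|\Delta_2|)$. This bound does not grow with the volume.

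Let $\Phi$ be a normalized half-filled eigenstate with energy $E$ and total spin $\vec S$, $\vec S^2=j(j+1)$. At $\Delta=0$ the states $Q_\sigma\Phi$ and $Q_\uparrow Q_\downarrow\Phi$ are eigenstates with the same energy [12]. I now calculate the effect of $\Delta$ on them.

At half filling $Q^+_\sigma Q_{\sigma'}=\sum_ic^+_{i\sigma}c_{i\sigma'}$. Applying $Q_\downarrow$ to the highest member of the multiplet, one finds that the one-hole states of spin $j+\frac12$ have squared norm $\nu_+=\frac N2-j$. The trace over all $2(2j+1)$ one-hole states is $N(2j+1)$, which gives $\nu_-=\frac N2+j+1$ for spin $j-\frac12$. If $\frac12\vec\sigma$ is the spin of the hole, both cases are contained in

$$
\nu=\tfrac N2-\vec\sigma\cdot\vec S. \tag{4}
$$

The operator $Q_\uparrow Q_\downarrow$ removes a singlet from any pair of sites, with amplitude $\sqrt2$. Hence

$$
\|Q_\uparrow Q_\downarrow\Phi\|^2=2\sum_{i<i'}\langle\Pi_{ii'}\rangle=\tfrac N2\left(\tfrac N2+1\right)-j(j+1)=\nu_+\nu_-. \tag{5}
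$$

Put $p_b=\langle\Phi|\Pi_b|\Phi\rangle$. Because $A_b$ commutes with the charges, its average in the normalized hole states is also $p_b$.

On the other hand, $\Pi_b$ annihilates any state with a hole on the bond $b$. Thus $\Pi_bQ_\sigma\Phi=\hat Q_\sigma\Pi_b\Phi$, where $\hat Q_\sigma$ acts on the other $N-2$ sites, and likewise for two holes. In the state $\Pi_b\Phi$ these sites carry the whole spin $j$, so Eqs. (4) and (5) apply with $\nu_\pm\to\nu_\pm-1$. From $R_b=A_b-\Pi_b$ and $\nu_++\nu_-=N+1$ one obtains, for one and two holes,

$$
\langle R_b\rangle_1=p_b\left(1-\frac{\nu-1}{\nu}\right)=\frac{p_b}{\nu},\qquad
\langle R_b\rangle_2=p_b\left(1-\frac{(\nu_+-1)(\nu_--1)}{\nu_+\nu_-}\right)=\frac{Np_b}{\nu_+\nu_-}. \tag{6}
$$

For any quantity $F(J_1,J_2)$ of the Heisenberg model I write

$$
F'=\Delta_1\frac{\partial F}{\partial J_1}+\Delta_2\frac{\partial F}{\partial J_2}. \tag{7}
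$$

The Hellmann-Feynman theorem gives $\sum_b\Delta_bp_b=-E'$. The one-hole and two-hole energies are therefore

$$
E_1=E-\frac{E'}{N/2-\vec\sigma\cdot\vec S},\qquad E_2=E-\frac{NE'}{\nu_+\nu_-}. \tag{8}
$$

These are exact expectation values for all parameters. Barring an accidental degeneracy, they are the eigenvalues to first order in $\Delta$.

Two more identities follow from twisted boundary conditions. Multiply each matrix element of $P_b$ by $e^{i\alpha_\lambda\cdot d}$ whenever a particle of kind $\lambda=\,\uparrow,\downarrow,h$ is displaced by the vector $d$. Only the differences

$$
q=\alpha_\downarrow-\alpha_\uparrow,\qquad k=\alpha_h-\alpha_\uparrow
$$

matter. They are the twist of the spins about the third axis and the momentum of the hole.

For $k=0$ the charge $Q_\uparrow$ still commutes with $P_b$. If $\Phi$ has $N_\uparrow=N/2$ up spins, the derivation of Eq. (6) goes through with $\nu=N_\uparrow$. It gives

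$$
E_1(q,k=0)=E(q)-\frac2NE'(q). \tag{9}
$$

Next set $\Delta=0$ and attach labels to the up spins. The wave function $\Phi$ is symmetric in the labels, and $Q_\uparrow\Phi$ is the same function with one label called the hole. Give each label its own $\alpha$. By symmetry the derivatives of $H$ with respect to these $N_\uparrow$ vectors have equal averages, and their sum is $\partial H/\partial\alpha_\uparrow$. Consequently

$$
\frac{\partial E_1}{\partial k}\Big|_{k=0}=\frac1{N_\uparrow}\frac{\partial E}{\partial\alpha_\uparrow}=-\frac2N\frac{\partial E}{\partial q}. \tag{10}
$$

The hole moves with the mean velocity of the up spins.

## III Generalized $CP^1$ model

In Ref. [6] the constraint is solved by $\varphi=f\sqrt{1-\bar\psi\psi}$, with $\bar ff=1$. I use a matrix version of this substitution. Let $\eta$ be a slowly varying Fermi spinor, and define a row $\xi$ and a $2\times2$ matrix $X$ by

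$$
\xi=\sqrt2\,(\eta_2,-\eta_1),\qquad X=\xi^\dagger\xi=\bar\eta\eta-(\bar\eta\vec\sigma\eta)\cdot\vec\sigma.
$$

The change of variables is

$$
\begin{pmatrix}\varphi_i\\ \psi_i\end{pmatrix}=Vf_i,\qquad V=\begin{pmatrix}\sqrt{1-X}\\ \xi\end{pmatrix},\qquad V^\dagger V=1. \tag{11}
$$

For a Néel background one has $f=z$ on sublattice $A$ and $f=(\bar z_2,-\bar z_1)$ on sublattice $B$, with $\vec m=\bar z\vec\sigma z$. Then

$$
\psi^A=\sqrt2\,(z_1\eta_2-z_2\eta_1),\qquad \psi^B=\sqrt2\,\bar z_\sigma\eta_\sigma .
$$

Up to normalization these are the spinless fermions of [6], with charges $\pm1$ under $z\to e^{i\alpha}z$.

The advantage of Eq. (11) is that a constant $\eta$ is a global supersymmetry transformation. The fields $(\eta,\vec m)$ parametrize the super-flag manifold $SU(2|1)/[U(1)\times U(1)]$ [16], and the standard construction of invariant actions applies [17].

A group element acts on $V$ from the left, and is compensated by an $\eta$-dependent $U(2)$ rotation of $f$. The connection for this rotation is

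$$
V^\dagger\partial_lV=\tfrac12\,\bar\eta\overleftrightarrow{\partial_l}\eta-\tfrac i2\,\vec{\cal A}_l\cdot\vec\sigma,\qquad
\vec{\cal A}_l=-i\,\bar\eta\vec\sigma\overleftrightarrow{\partial_l}\eta+O(\eta^4). \tag{12}
$$

Here $l=\tau,x,y$, with $\tau$ the Matsubara time, and $\bar\eta\overleftrightarrow\partial\eta=\bar\eta\,\partial\eta-\partial\bar\eta\,\eta$. The first term is exact, since ${\rm tr}\,\sqrt{1-X}\,\partial\sqrt{1-X}=-\frac12\partial\,{\rm tr}X$. The covariant objects are

$$
D_l\vec m=\partial_l\vec m+\vec{\cal A}_l\times\vec m,\qquad \Omega_l=(1-VV^\dagger)\partial_lV. \tag{13}
$$

To expand $\Omega^\dagger\Omega$, put $u=\xi^\dagger\partial\xi$ and $v=\partial\xi^\dagger\xi$. Through fourth order in $\xi$,

$$
{\rm tr}\,\partial V^\dagger\partial V={\rm tr}\,\partial\xi^\dagger\partial\xi+\tfrac14{\rm tr}(u+v)^2,\qquad {\rm tr}(V^\dagger\partial V)^2=\tfrac14{\rm tr}(u-v)^2 .
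$$

The sum of these is ${\rm tr}\,\Omega^\dagger\Omega$. Anticommutation gives ${\rm tr}\,u^2=-({\rm tr}\,u)^2$, and similarly for $v$. With $\mu=x,y$,

$$
G\equiv\tfrac12{\rm tr}\,\Omega^\dagger_\mu\Omega_\mu=\partial_\mu\bar\eta\,\partial_\mu\eta-(\bar\eta\,\partial_\mu\eta)^2-(\partial_\mu\bar\eta\,\eta)^2+O(\eta^6). \tag{14}
$$

I first list the terms allowed at $\Delta=0$. A unit translation reverses $\vec m$ and leaves $\eta$ unchanged. Together with rotations and reflections, this excludes the terms odd in $\vec m$, those containing $\epsilon_{\mu\nu}$, and those with mixed space and time indices.

With one derivative only $\bar\eta\partial_\tau\eta$ remains. Its coefficient is unity, because the kinetic term of each site is $\bar f(\partial_\tau+V^\dagger\partial_\tau V)f$.

With two derivatives there are $(D_\tau\vec m)^2$, $(D_\mu\vec m)^2$, $G$ and ${\rm tr}\,\Omega_\tau^\dagger\Omega_\tau$. The last is of fourth order in the hole momentum by the equation of motion, and I omit it. Setting $\eta=0$ identifies the coefficients of the first two with the exact transverse susceptibility $\chi$ and stiffness $\rho$ of the Heisenberg model.

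Now I turn on $\Delta$. For constant $\eta$, the transformation (11) leaves $A_b$ invariant. On the two-electron component of a bond it acts as $\sqrt{1-X}\otimes\sqrt{1-X}$, which multiplies the singlet by $\det\sqrt{1-X}$. Between transformed half-filled states one therefore has $\Pi_b\to\det(1-X)\,\Pi_b$, where

$$
\det(1-X)=1-2\bar\eta\eta+8\,\bar\eta_1\eta_1\bar\eta_2\eta_2=\frac1{1+2\bar\eta\eta}. \tag{15}
$$

It follows that $R_b\to[1-\det(1-X)]\,\Pi_b$. The matrix elements of the full Hamiltonian (3) are thus those of a Heisenberg model with exchange constants

$$
\tilde J_r=J_r-\Delta_r\,\frac{2\bar\eta\eta}{1+2\bar\eta\eta},\qquad r=1,2. \tag{16}
$$

Matrix elements which lead out of the transformed subspace contribute only at order $\Delta^2$. Hence all the terms linear in $\Delta$ without derivatives of $\eta$ are generated by $J_r\to\tilde J_r$.

Let $e$ be the ground-state energy per site of $-\sum_b J_b\Pi_b$. Collecting the terms, one arrives at

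$$
S_{eff}=\int d\tau\,d^2x\left\{\bar\eta\,\partial_\tau\eta+\frac{G}{2M}+e(\tilde J)+\frac{\chi(\tilde J)}2(D_\tau\vec m)^2+\frac{\rho(\tilde J)}2(D_\mu\vec m)^2\right\}. \tag{17}
$$

This is the main result. With $\vec m=\bar z\vec\sigma z$ it is a generalized $CP^1$ model, and the hole mass $M$ is its only new constant. The omitted terms have more derivatives, or are of order $\Delta^2$, or contain both $\Delta$ and derivatives of $\eta$.

A chemical potential for the holes enters through $\partial_\tau\eta\to(\partial_\tau-\mu_h)\eta$ and $\partial_\tau\bar\eta\to(\partial_\tau+\mu_h)\bar\eta$. The replacement is made in $\vec{\cal A}_\tau$ as well.

## IV Effective theory in terms of spin-$\frac12$ holes

The action in Eq. (60) of Ref. [6] has the form

$$
\begin{aligned}
{\cal L}={}&\frac\chi2\dot{\vec m}^2+\frac\rho2(\partial_\mu\vec m)^2+\bar\eta(\partial_\tau+\varepsilon)\eta+\frac1{2M}\partial_\mu\bar\eta\,\partial_\mu\eta\\
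&+i\gamma_\tau\,\bar\eta\vec\sigma\eta\cdot(\vec m\times\dot{\vec m})-i\gamma_r\,\bar\eta\vec\sigma\overleftrightarrow{\partial_\mu}\eta\cdot(\vec m\times\partial_\mu\vec m)\\
&+\left[\kappa_\tau\dot{\vec m}^2+\kappa_r(\partial_\mu\vec m)^2\right]\bar\eta\eta+U\,\bar\eta_1\eta_1\bar\eta_2\eta_2 .
\end{aligned} \tag{18}
$$

To bring Eq. (17) to this form I expand $\tilde J$ with the help of Eq. (15). The term $e(\tilde J)$ gives $\varepsilon=-2e'$ and contributes $-4\varepsilon$ to $U$. The expansion of $\rho(\tilde J)$ gives $\kappa_r=-\rho'$, and that of $\chi(\tilde J)$ contributes $-\chi'$ to $\kappa_\tau$. The cross term of $(D_\mu\vec m)^2$ gives $\gamma_r=\rho$.

The cross term of $(D_\tau\vec m)^2$ changes the kinetic term of the holes into

$$
\tfrac12\,\bar\eta\,(1-2\vec\sigma\cdot\vec L)\overleftrightarrow{\partial_\tau}\eta,\qquad \vec L=i\chi\,\vec m\times\dot{\vec m},
$$

where $\vec L$ is the magnetization density. The substitution $\eta\to(1-2\vec\sigma\cdot\vec L)^{-1/2}\eta$ restores the canonical form, up to terms with three derivatives. It turns $\varepsilon\bar\eta\eta$ into $\varepsilon\bar\eta(1+2\vec\sigma\cdot\vec L+4\vec L^2)\eta$.

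Finally, in the term $\frac\chi2(\vec{\cal A}_\tau\times\vec m)^2$ one may use the equation of motion $\partial_\tau\eta=-\varepsilon\eta$, which gives $\vec{\cal A}_\tau=2i\varepsilon\,\bar\eta\vec\sigma\eta$. Since $(\bar\eta\vec\sigma\eta\times\vec m)^2=-4\bar\eta_1\eta_1\bar\eta_2\eta_2$, this adds $8\chi\varepsilon^2$ to $U$. Altogether,

$$
\boxed{\begin{gathered}
\gamma_r=\rho,\qquad \varepsilon=-2e',\qquad \gamma_\tau=2\chi\varepsilon,\\
\kappa_\tau=-\chi'-4\chi^2\varepsilon,\qquad \kappa_r=-\rho',\qquad U=-4\varepsilon+8\chi\varepsilon^2 .
\end{gathered}} \tag{19}
$$

The correction to $\gamma_r$ is $O(\Delta)$, and those to the other five are $O(\Delta^2)$. The term $8\chi\varepsilon^2$ is kept for use in the semiclassical limit.

Eqs. (19) can also be derived without Sec. III, by comparing the finite-volume levels of the action (18) with the lattice identities. The uniform mode of $\vec m$ is a rotor with energy $E=Ne+\vec S^2/2\chi N$ [18]. To first order in the couplings, a hole at rest shifts this energy by

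$$
\varepsilon+\gamma_\tau\frac{\vec\sigma\cdot\vec S}{\chi N}-\kappa_\tau\frac{\vec S^2}{(\chi N)^2}.
$$

For $1\ll j\ll N$ the exact shift (8) is

$$
-2e'\left(1+\frac{2\vec\sigma\cdot\vec S}{N}+\frac{4\vec S^2}{N^2}\right)+\chi'\frac{\vec S^2}{(\chi N)^2}+\dots
$$

Equating the two reproduces $\varepsilon$, $\gamma_\tau$ and $\kappa_\tau$. For two holes and $j=0$, Eq. (8) gives

$$
E_2-2E_1+E=\frac{8E'}{N(N+2)} .
$$

For large $N$ this must equal $U/N$, so that $U=8e'=-4\varepsilon$.

A small twist adds $\frac12N\rho q^2w$ to the ground-state energy, where $w=\langle1-m_3^2\rangle=\frac23$ is a rotor average. In the theory (18), the hole created by $Q_\uparrow$ has $\sigma_3=-1$, and its energy changes by $(\kappa_rq^2-2\gamma_r\,k\cdot q)\,w$. Eq. (9) now gives $\kappa_r=-\rho'$, and Eq. (10) gives $\gamma_r=\rho$. The two derivations agree on all six couplings.

For the $t_1-t_2-J$ model every quantity in Eq. (19) refers to the nearest-neighbor Heisenberg model, which has no sign problem. In particular

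$$
\varepsilon=4p_1(J-2t_1)+8p_2t_2,
$$

where $p_1$ and $p_2$ are the singlet probabilities on first- and second-neighbor bonds.

For $t_2=0$ the derivatives follow from scaling. With $\delta=1-2t_1/J$ they are $e'=e\delta$, $\rho'=\rho\delta$ and $\chi'=-\chi\delta$. The published values [3] are $e=-1.1694J$ (including the $n_in_j$ term), $\rho=0.181J$ and $\chi=0.0657/J$. They give the first row of the following table, to leading order in $\delta$. The second row is the semiclassical result derived below.

| | $\gamma_r$ | $\varepsilon$ | $\gamma_\tau$ | $\kappa_\tau$ | $\kappa_r$ | $U$ |
|---|---|---|---|---|---|---|
| spin $\frac12$ | $0.181J$ | $2.339J\delta$ | $0.307\delta$ | $0.025\delta/J$ | $-0.181J\delta$ | $-9.36J\delta$ |
| semiclassical | $J/4$ | $2J\delta$ | $\delta/2$ | $0$ | $-J\delta/4$ | $-8J\delta$ |

The coupling $\gamma_\tau$ has a direct meaning. A magnetic field $\vec B$ replaces $\dot{\vec m}$ by $\dot{\vec m}-i\vec B\times\vec m$ and adds $-\frac12\vec B\cdot\bar\eta\vec\sigma\eta$ to the Lagrangian. The ratio of the $g$ factors of the hole across and along $\vec m$ is therefore $1-2\gamma_\tau$. To first order in $\Delta$, Eq. (19) relates the hole-hole interaction to a one-hole property:

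$$
U=-\frac1\chi\left(1-\frac{g_\perp}{g_\parallel}\right). \tag{20}
$$

I now consider arbitrary $t_1$ and $t_2$ in the tree approximation. This is the leading order for large spin $s$, when the constraint reads $\bar\varphi\varphi+\bar\psi\psi=2s$ and $H$ is divided by $2s$. The classical Hamiltonian is the average of $H$ in product states, so for spatially uniform $\eta$ Eq. (16) holds to all orders in $\Delta$. The last five relations (19) are then complete, with

$$
e=-J,\qquad \chi=\frac1{8J},\qquad \rho=\frac{J-2J_2}4 .
$$

The remaining constants $M$ and $\gamma_r$ follow from the motion of a hole in a classical spiral. Take $f=(e^{-i{\cal Q}\cdot x/2},e^{i{\cal Q}\cdot x/2})/\sqrt2$, with ${\cal Q}=(\pi,\pi)+q$, and $\psi\propto f_1e^{ik\cdot x}$. Summing over the eight neighbors $d$, the energy of the hole is

$$
\begin{aligned}
&\sum_d\left\{\frac{t_d}2\left[\cos k\!\cdot\!d+\cos(k-{\cal Q})\!\cdot\!d-2\right]+\frac{J_d}4(1-\cos{\cal Q}\!\cdot\!d)\right\}\\
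&\qquad\simeq2\Delta_1+2t_2k^2-(t_1+2t_2)\,k\cdot q+\left(\frac{\Delta_2}2-\frac{\Delta_1}4\right)q^2 .
\end{aligned}
$$

For $J_2=0$ one obtains

$$
\begin{gathered}
\frac1M=4t_2,\qquad \gamma_r=\frac{t_1}2+t_2,\qquad \kappa_r=\frac{t_1}2+t_2-\frac J4,\\
\gamma_\tau=\frac12-\frac{t_1}J,\qquad \kappa_\tau=0,\qquad U=\frac4J\left(4t_1^2-J^2\right).
\end{gathered} \tag{21}
$$

These are the values to which linear spin-wave theory [19] should reduce at long wavelengths. For example, a field cants the classical spins by the angle $B/4J$ and splits the hole level by $\pm t_1B/J$, in agreement with $1-2\gamma_\tau=2t_1/J$.

The first line of Eq. (21) agrees with Ref. [6], if the constant $c_0$ in its Eq. (61) is read as $c_0^2$. The second line does not. That paper has

$$
\gamma_\tau=\tfrac12+\frac{t_1}J,\qquad \kappa_\tau=\frac1{8J},\qquad U=\frac{2t_1^2}J-J .
$$

These values cannot hold, for either sign of $t_1$. At $J=2|t_1|$ and $t_2=0$, Eq. (8) requires all three to vanish. In particular, the four-fermion interaction changes sign there, and not at $J=\sqrt2\,|t_1|$.

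## V Gauge symmetry breaking and pairing

In this section I assume that $M>0$ and that $k=0$ is the bottom of the hole band. In the semiclassical limit this holds for every $t_2>0$. The holes, of small concentration $x$, fill a pocket with $k_F^2=2\pi x$.

The order parameter $\langle\bar\psi^A\psi^B\rangle$, which breaks the gauge symmetry in [6], is the polarization of the holes perpendicular to $\vec m$. In the Hartree-Fock approximation a polarization density $\zeta$ changes the energy density by

$$
\left(\frac\pi{2M}-\frac U4\right)\zeta^2 .
$$

A positive $U$ is therefore not sufficient; one needs $MU>2\pi$. This condition fails near $\Delta=0$.

Consider the supersymmetric line $J=2t_1$, $J_2=-2t_2$, where $U$ vanishes exactly. A uniform twist shifts the pockets and lowers the energy density by $2Mx\rho^2q^2$. This is small compared with the cost $\frac12\rho q^2$, so the Néel state is stable against a spiral at small $x$.

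The leading interaction between the holes is of order $k_F^2$. It can come only from invariants with two derivatives, and so it is completely fixed by Eq. (17). Loops add at least one more power of $k_F$.

Take $\vec m$ near the third axis, and consider the scattering $(k,-k)\to(k',-k')$ through an angle $\phi$ on the Fermi surface. The one-magnon vertex vanishes, since the energy transfer and $(k+k')\cdot(k-k')$ are both zero. There remain the quartic terms

$$
\frac\rho2\left[({\cal A}^1_\mu)^2+({\cal A}^2_\mu)^2\right]-\frac1{2M}\left[(\bar\eta\,\partial_\mu\eta)^2+(\partial_\mu\bar\eta\,\eta)^2\right].
$$

The matrix element of $\vec{\cal A}_\mu$ is $\pm(k+k')_\mu\vec\sigma$ for the two holes. The pair potential is then

$$
{\cal V}=-2\rho k_F^2(1+\cos\phi)\left(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2\right)-\frac{2k_F^2}M. \tag{22}
$$

The spin operator equals $-2$ in the singlet, $+2$ in the triplet with zero projection on $\vec m$, and zero otherwise. The singlet sees the part of ${\cal V}$ which is even under $k'\to-k'$, and the triplet sees the odd part. The $s$-wave and $p$-wave eigenvalues are thus $(4\rho-2/M)k_F^2$ and $-2\rho k_F^2$. Multiplying by minus the density of states $M/2\pi$, one finds the pairing constants

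$$
\lambda_s=(2-4M\rho)\,x,\qquad \lambda_p=2M\rho\,x. \tag{23}
$$

Hence a Cooper instability is present for every value of the mass. It occurs in the singlet $s$ wave for $M\rho<\frac13$, and in the triplet $p$ wave for $M\rho>\frac13$. The larger constant $\lambda$ is at least $2x/3$, and the gap obeys $\ln(E_F/{\rm gap})\simeq1/\lambda$ as $x\to0$. Semiclassically $M\rho=\frac14+t_1/8t_2$, so the two channels cross at $t_2=\frac32t_1$.

The pairs are of the type $\psi^A\psi^B$, and are neutral under the $U(1)$ gauge group. Pairing by magnons has been studied before with approximate vertices [20]. Here the vertices are fixed by the symmetry.

## VI Conclusions

The generalized $CP^1$ model of a doped antiferromagnet has been obtained in the closed form (17). Its couplings (19) contain the spin fluctuations of the spin-$\frac12$ system to all orders. Five of them vanish at the supersymmetric point and have exactly known slopes. The sixth equals the spin stiffness. The relation $\gamma_r=\rho$ and the ratio $g_\perp/g_\parallel=1-0.61\,(1-2t_1/J)$ at $t_2=0$ can be tested by the single-hole simulations already available near $J=2t$ [9,12].

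The results have three limitations. The symmetry does not determine $M$. Far from the supersymmetric point only the semiclassical values (21) are obtained. Finally, for small $t_2$ the minima of the spin-$\frac12$ hole band lie at $(\pm\frac\pi2,\pm\frac\pi2)$ [9]. In that case Eq. (17) describes a few holes near zero momentum, and not the doped ground state. Any decay into the lower pockets would appear as an imaginary part of $1/M$, and at order $\Delta^2$ in the other couplings.
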